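# Hybrid metric-Palatini gravity: Instability of all regular stringlike configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybrid metric-Palatini gravity (HMPG) has static, cylindrically symmetric vacuum solutions that are regular everywhere and look like cosmic strings from afar. We prove that all of them are linearly unstable, for any smooth potential and in both the canonical and the phantom sector. If the Einstein-frame scalar field has $j$ extrema off the axis, there are at least $j+1$ independent, exponentially growing modes. We also show that such a soliton admits neither a conformal continuation nor a change of sector, so its Einstein-frame image is always regular. Canonical solitons always have an angular deficit, and phantom ones an angular excess. The results extend to nondegenerate Bergmann-Wagoner-Nordtvedt scalar-tensor theories, including $f(R)$ gravity and general relativity with a scalar field.

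## 1. Introduction

Extensions of general relativity (GR) are widely studied as alternatives to dark matter and dark energy. In hybrid metric-Palatini gravity (HMPG) [1], one adds to the Einstein-Hilbert Lagrangian a function $F(\mathcal R)$ of the curvature of an independent connection. This produces a self-interacting scalar of geometric origin, which is either canonical or phantom. Localized objects can therefore exist without any matter.

Cylindrical solutions of HMPG were found in [2], and later with gauge fields and in the generalized theory [3]. Bronnikov, Bolokhov and Skvortsova [4], building on the GR analysis of Bronnikov and Shikin [5], constructed vacuum *solitons*, which have a regular axis and a conical infinity. They showed that solitons are boost-invariant and require a potential of variable sign. They also related the solitons of the Jordan and Einstein frames, provided the conformal factor is regular. They left open whether a Jordan-frame soliton can have a singular Einstein-frame image, and they did not study stability.

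We settle both points. The theories and boundary conditions are specified in Sections 2 and 3.1.

**Theorem.** *For every stringlike vacuum soliton of HMPG or of a nondegenerate scalar-tensor theory, the following holds.*

*(a) It lies entirely in one sector. Its Einstein-frame image is a regular soliton with the same deficit angle $2\pi\mu_s$.*

*(b) $\mu_s>0$ in the canonical sector and $\mu_s<0$ in the phantom sector.*

*(c) If the Einstein-frame scalar has at least $j\ge0$ extrema off the axis, the linearized field equations have at least $j+1$ solutions proportional to $e^{\kappa t}$ with real $\kappa>0$. They are smooth on the axis, decay exponentially at infinity, and are linearly independent modulo coordinate transformations.*

In flat space, the instability of scalar lumps goes back to Derrick [6], and it is classical to use the translation mode as a trial function. Carloni and Rosa [7] extended Derrick's scaling to curved space. With backreaction their second variation vanishes, and no growing mode is obtained. Growing modes of gravitating canonical and phantom scalars have been found for various spherically symmetric solutions [8–10], where the scalar is the only dynamical variable. In cylindrical symmetry it is coupled to Einstein-Rosen waves. For a phantom field the two kinetic energies have opposite signs, so a negative energy does not by itself imply instability.

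In that case we use a constrained system with regular coefficients, as was done for wormholes in [10], and follow an index as $\kappa$ varies. This is a form of the spectral flow method [11], which has been applied to other indefinite systems, see [12].

Section 2 fixes the class of theories. Section 3 proves (a) and (b). Section 4 derives the perturbation equations, and Section 5 proves (c). Section 6 treats the examples of [4], and Section 7 concludes.

## 2. HMPG and scalar-tensor theories

With the signature $(-+++)$, a scalar-tensor theory (STT) has the action

$$S=\int d^4x\sqrt{-g}\,\big[f(\phi)R-h(\phi)(\partial\phi)^2-V(\phi)\big].\tag{1}$$

We call it *nondegenerate* for a given solution if $f,h,V$ are smooth near the closure of the range of $\phi$, and $D\equiv fh+\frac32f_\phi^2\ne0$ there. We do not assume $f>0$. The class includes GR with a scalar field and $f(R)$ gravity with $f_{RR}\neq0$.

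Where $f>0$, the substitution

$$\bar g_{\mu\nu}=fg_{\mu\nu},\qquad d\chi=\frac{\sqrt{|D|/2}}{f}\,d\phi,\qquad U=\frac V{f^2}\tag{2}$$

gives the Einstein-frame Lagrangian $\bar R-2n(\bar\partial\chi)^2-U$, where $n=\operatorname{sign}D$. The scalar is canonical for $n=1$ and phantom for $n=-1$. The field equations are

$$\bar R_{\mu\nu}=2n\chi_{,\mu}\chi_{,\nu}+\tfrac12U\bar g_{\mu\nu},\qquad 4n\bar\Box\chi=U_\chi.\tag{3}$$

The field $\psi$ of [4] is $\chi/\sqrt3$.

HMPG is the case $f=1+\phi$, $h=-3/(2\phi)$, with $\phi=F_{\mathcal R}$ and $V=\mathcal RF_{\mathcal R}-F$ [1]. Here $D=-3/(2\phi)$, so the two sectors meet at $\phi=0$. We require $V$ to be smooth as above, allow $\phi$ to vanish, and impose the field equations where $\phi\neq0$. Within one sector, the substitution $\phi=-n\sigma^2/6$ gives a nondegenerate STT for the field $\sigma$, with

$$f=1-n\sigma^2/6,\qquad h=D=n,\qquad \Box\sigma=\tfrac16(R-V_\phi)\,\sigma.\tag{4}$$

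## 3. Cylindrical symmetry: Static solitons

### 3.1. Boundary conditions

Consider a field $\phi(l)$ and the metric

$$ds^2=-e^{2\gamma}dt^2+dl^2+e^{2\mu}dz^2+e^{2\beta}d\varphi^2,\qquad r\equiv e^\beta,\tag{5}$$

with coefficients depending on $l\ge0$. Following [4, 5], a *soliton* is a solution with nonconstant $\phi$ such that:

1. The metric and $\phi$ are smooth on $\mathbb R^4$, with the axis at $l=0$.
2. As $l\to\infty$, the functions $\gamma,\mu,\phi$ have finite limits, $f(\phi_\infty)>0$, and

$$r_l\to1-\mu_s>0,\qquad r\gamma_l,\ r\mu_l,\ rf_l\to0.\tag{6}$$

The last conditions are weaker than the expansions in $1/r$ assumed in [4]. We scale $t$ and $z$ so that $\gamma,\mu\to0$.

Two standard facts on linear systems will be used.

**(F1)** Let $u_{ll}+(l^{-1}+A)u_l=Bu$, where $A$ is smooth and odd and $B$ is smooth and even. A solution bounded at $l=0$ is smooth and even. This follows from removal of point singularities and elliptic regularity on a disk.

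**(F2)** Let $u_{\rho\rho}=o(1)u_\rho+(K+o(1))u$ as $\rho\to\infty$, where the constant matrix $K$ has positive eigenvalues. If $u,u_\rho\in L^2$, both decay exponentially. This is the persistence of an exponential dichotomy [13].

### 3.2. Solitons in the Jordan frame

The metric equations of (1) say that $fR_{\mu\nu}-\nabla_\mu\nabla_\nu f-h\phi_{,\mu}\phi_{,\nu}$ is proportional to $g_{\mu\nu}$. The differences of their mixed $t$, $z$ and $\varphi$ components integrate to

$$fe^{\gamma+\mu}(r_l-r\gamma_l)=\text{const},\qquad fe^{\gamma+\mu}\,r\,(\gamma_l-\mu_l)=\text{const}.\tag{7}$$

By (6), the first constant is $f(\phi_\infty)(1-\mu_s)>0$. The factor multiplying $f$ is finite for all $l\ge0$, so $f$ never vanishes. Hence $f$ lies between two positive constants, and no conformal continuation in the sense of [14] occurs. The second constant is zero, so $\gamma\equiv\mu$. This is the boost invariance found in [4].

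In HMPG we must also exclude a change of sign of $\phi$. On a maximal interval where $\phi\ne0$, put $\phi=-n\sigma^2/6$. Equation (4) is a linear equation for $\sigma$ whose coefficients are smooth for all $l>0$. Thus $\sigma$ extends to a nonzero solution on $(0,\infty)$, and its zeros are simple and isolated.

At a finite endpoint $l_0>0$ of the interval, $\phi=\phi_l=0$ and $\phi_{ll}=-n\sigma_l^2/3\ne0$. So $\phi$ has the same sign beyond $l_0$. There $\sqrt{6|\phi|}$ solves (4) with the same data at $l_0$ as $\pm\sigma$. Repeating this step gives $\phi=-n\sigma^2/6$ for all $l>0$, with one value of $n$. The field $\sigma$ is smooth on the axis by (F1), and it has a limit at infinity. The soliton therefore belongs to the nondegenerate theory (4).

The map (2) is now regular everywhere. The Einstein-frame circular radius and proper distance satisfy $d\bar r/d\bar l=r_l+rf_l/(2f)\to1-\mu_s$, and likewise $\bar r\,d\bar\gamma/d\bar l\to0$. This proves part (a):

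*Every soliton lies in one sector and has a regular Einstein-frame image with the same deficit angle.*

### 3.3. Solitons in the Einstein frame

From now on (5) denotes the Einstein-frame metric, again normalized by $\gamma=\mu\to0$. As in [4, 5], we use the harmonic coordinate $x$, defined by $dl=e^\alpha dx$ with $\alpha=\beta+\gamma+\mu$. The axis is $x=-\infty$, infinity is $x=+\infty$, and a prime denotes $d/dx$.

With a suitable origin of $x$, the first integral (7) reads $\beta-\gamma=Nx$, where $N=1-\mu_s$. Put

$$p=\gamma',\qquad W=e^{\beta+\mu}=e^{Nx+2\gamma},\qquad w=\frac{W'}W=N+2p,\qquad m=\frac n4U_{\chi\chi}e^{2\alpha}.$$

Then $\beta'=N+p$, $\alpha'=N+3p$ and $p(\pm\infty)=0$. Equations (3) become

$$p'=-\tfrac12Ue^{2\alpha},\qquad\chi''=\tfrac n4U_\chi e^{2\alpha},\qquad p'=3p^2+2Np-n\chi'^2.\tag{8}$$

Differentiation gives

$$p''=2\alpha'p'-2n\chi'\chi'',\qquad\chi'''=2\alpha'\chi''+m\chi'.\tag{9}$$

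By the second equation, all zeros of $\chi'$ are simple, so they are exactly the extrema of $\chi$.

There are no such zeros near the axis, because $U_\chi(\chi_{\rm ax})\ne0$. Indeed, otherwise $|\chi''|\le Ce^{2Nx}|\chi-\chi_{\rm ax}|$, and two integrations from $-\infty$ force $\chi$ to be constant.

The last equation of (8) reads $(pe^{-3\gamma-2Nx})'=-n\chi'^2e^{-3\gamma-2Nx}$. Hence

$$np(x)=e^{3\gamma+2Nx}\int_x^\infty\chi'^2e^{-3\gamma-2N\tilde x}\,d\tilde x>0.\tag{10}$$

Regularity of the axis requires $r_l=e^{-2\gamma}(N+p)\to1$ there, so $N=e^{2\gamma_{\rm ax}}$, as in [5]. Therefore $\ln(1-\mu_s)=-2\int p\,dx$, and (10) proves part (b):

*The deficit angle is nonzero and has the sign of $n$.*

We also need some estimates. Since $p$ has one sign and $\gamma$ is bounded, $p\in L^1(dx)$. The last equation of (8) then gives

$$\chi'\in L^2(dx),\qquad p'\in L^1(dx).\tag{11}$$

Smoothness of the axis gives

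$$p,\ p',\ \chi',\ \chi'',\ m=O(W^2)\qquad(x\to-\infty).\tag{12}$$

At infinity $U(\chi_\infty)=U_\chi(\chi_\infty)=0$, since otherwise $p$ or $\chi$ would diverge. Because $np>0$ and $p\to0$, we have $np'<0$, that is, $nU>0$, at arbitrarily large $x$. Hence $nU_{\chi\chi}(\chi_\infty)\ge0$, and

$$m/W^2\to m_\infty\ge0\qquad(x\to+\infty).\tag{13}$$

Finally, let $d\rho=W\,dx$, so that $W\sim N\rho$ at infinity. By (9), the function $Z=\chi'$ obeys

$$Z_{\rho\rho}+\frac{w-2\alpha'}{W}Z_\rho=\frac{m}{W^2}Z.$$

The coefficients are bounded at large $\rho$, so $Z^2+Z_\rho^2\le C\int_{\rho-1}^{\rho+1}Z^2d\rho$. This is $o(W)$, because $\int Z^2d\rho/W<\infty$. Thus

$$\chi'=o(W^{1/2}),\qquad\chi''=o(W^{3/2}),\qquad p'=o(W)\qquad(x\to+\infty).\tag{14}$$

## 4. Perturbations: Equations and boundary conditions

### 4.1. Equations

Let $\chi$ and the functions in the metric $-e^{2\gamma}dt^2+e^{2\alpha}dx^2+e^{2\mu}dz^2+e^{2\beta}d\varphi^2$ depend also on $t$, keeping $\alpha=\beta+\gamma+\mu$. Up to products of time derivatives,

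$$\begin{aligned}
e^{2\alpha}R^t_t&=W^2(\ddot\alpha+\ddot\beta+\ddot\mu)-\gamma'',\\
e^{2\alpha}R^z_z&=W^2\ddot\mu-\mu'',\qquad e^{2\alpha}R^\varphi_\varphi=W^2\ddot\beta-\beta'',\\
e^{2\alpha}G^x_x&=\beta'\gamma'+\beta'\mu'+\gamma'\mu'-W^2(\ddot\beta+\ddot\mu),\\
R_{tx}&=-\dot\beta'-\dot\mu'-\dot\beta(\beta'-\gamma')-\dot\mu(\mu'-\gamma')+\dot\alpha(\beta'+\mu').
\end{aligned}$$

We look for perturbations of the form

$$\delta\alpha=a(x)e^{\kappa t},\qquad\delta\beta=\delta\mu=b(x)e^{\kappa t},\qquad\delta\gamma=(a-2b)e^{\kappa t},\qquad\delta\chi=s(x)e^{\kappa t}.\tag{15}$$

Put $k=\kappa^2W^2$. The $R^z_z$ and $R^\varphi_\varphi$ equations coincide. Together with the equation for $R^t_t-R^z_z$ and the scalar equation, they give

$$\begin{aligned}
E_1&\equiv b''-kb-2p'a+2n\chi''s=0,\\
E_2&\equiv(a-3b)''-k(a+b)=0,\\
E_3&\equiv s''-ks-ms-2\chi''a=0.
\end{aligned}\tag{16}$$

The remaining equations, for $R_{tx}$ and $G^x_x$, are the constraints

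$$\begin{aligned}
C_1&\equiv2b'+Nb-wa+2n\chi's=0,\\
C_2&\equiv wa'-Nb'-2kb-2p'a-2n(\chi's'-\chi''s)=0.
\end{aligned}\tag{17}$$

Differentiating, and using (9) with $w'=2p'$ and $k'=2wk$, we obtain the identities

$$C_1'=-C_2+2E_1,\qquad C_2'=-kC_1+2\alpha'E_1+wE_2-2n\chi'E_3.\tag{18}$$

### 4.2. Boundary conditions

Let $\mathcal H$ be the Hilbert space of functions on $\mathbb R$ with finite norm

$$\|b\|_\kappa^2=\int(b'^2+kb^2)\,dx.$$

The norms with different $\kappa>0$ are equivalent. Elements of $\mathcal H$ are $O(|x|^{1/2})$ as $x\to-\infty$. If $q=O(W^2)$ on $\mathbb R$ and $q=o(W^2)$ at $+\infty$, the form $\int qb^2dx$ is compact on $\mathcal H$. Indeed, both tails are small in norm, and Rellich's theorem applies on finite intervals.

Let $u=(a,b,s)\in\mathcal H^3$ be a nonzero solution of (16) with $\kappa>0$. We check that it is a physical mode.

**Behavior at the ends.** Near the axis $u''=O(W^2)u$, so $u'$ converges exponentially fast. Its limit is zero because $u'\in L^2$. Thus $u$ is bounded, and by (F1) it is a smooth even function of $l$. At infinity, (13) and (14) bring (16) to the form (F2), with eigenvalues $\kappa^2,\kappa^2,\kappa^2+m_\infty$. So $u$ and $u_\rho$ decay exponentially in $\rho$.

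**Constraints.** By (18), $C_1''=kC_1$. The product $C_1C_1'$ vanishes at both ends, so $\int(C_1'^2+kC_1^2)\,dx=0$. Hence $C_1=C_2=0$.

On the axis, $C_1=0$ gives $a=b$, so $a-b=O(l^2)$. The transverse part of the metric perturbation is $2b(dl^2+r^2d\varphi^2)+2(a-b)dl^2$, which is therefore smooth.

**Gauge.** Averaging over $\varphi$, it suffices to consider coordinate transformations whose generator $\epsilon^\mu$ is axisymmetric. They shift $\delta\beta$ and $\delta\chi$ by $\beta'\epsilon^x$ and $\chi'\epsilon^x$. Hence $Y=\beta's-\chi'b$ is invariant.

Suppose $Y\equiv0$, and write $b=\beta'\vartheta$, $s=\chi'\vartheta$ at large $x$. Then $C_1=0$ gives $a=\alpha'\vartheta+2\beta'\vartheta'/w$, and $E_1=E_3=0$ become

$$\beta'(\vartheta''-k\vartheta)=2Np'\vartheta'/w,\qquad\chi'(\vartheta''-k\vartheta)=2N\chi''\vartheta'/w.$$

It follows that $\vartheta'(\chi'/\beta')'=0$. By (11), the nonzero function $\chi'/\beta'$ is not constant on any half-line. So $\vartheta'=0$ on some interval, and the first equation gives $\vartheta=0$ there. Then $u\equiv0$ by uniqueness, a contradiction.

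We have shown the following:

*Every nonzero solution of (16) in $\mathcal H^3$ with $\kappa>0$ is a smooth, exponentially localized, growing solution of all the linearized equations. Independent solutions remain independent modulo gauge.*

By Section 3.2, the same holds for their images in the Jordan frame.

## 5. Growing modes: Analysis

### 5.1. A static problem common to both sectors

Both sectors will lead, in different variables, to a form

$$Q(\xi)=\int\big(|\xi'|^2+\xi\cdot M\xi\big)\,dx,\qquad\xi:\mathbb R\to\mathbb R^2,$$

where the symmetric matrix $M$ is tied to a nowhere vanishing vector $X=(X_1,X_2)$ by

$$Me_1=2X',\qquad MX=X'',\qquad X_1'=|X|^2-N^2.\tag{19}$$

Here $e_1,e_2$ is the standard basis. In both cases $X_1$ is bounded, $X_2\in L^2$ has the same zeros as $\chi'$, and $X=Ne_1+O(e^{2Nx})$ near the axis.

Let $x_1,\dots,x_j$ be zeros of $X_2$, and put $x_0=-\infty$. Then $X_1(x_i)\ne0$. Let $J_i$ be the component of $\{X_1X_2\ne0\}$ that adjoins $x_i$ on the right if $X_1(x_i)>0$, and on the left if $X_1(x_i)<0$. The sign of $X_1$ on $J_i$ determines which end is $x_i$. So these $j+1$ intervals are distinct, hence disjoint.

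On each $J_i$, choose a solution of

$$G'=-\frac{|X|^2}{X_1}G,\qquad\Theta'=-\frac{X_2^2}{X_1}G.\tag{20}$$

Elsewhere put $G=0$ and $\Theta'=0$. Require $\Theta$ to be continuous, with $\Theta(-\infty)=0$. The pairs $(G,\Theta)$ then form a space of dimension $j+1$.

This construction is well defined for the following reasons. The modulus $|G|$ decreases away from $x_i$, and $|\Theta'|\le|G'|$. At $x_0$ we have $G=O(e^{-Nx})$, so $GX_2$ and $\Theta'$ decay exponentially. Thus $\Theta$ has finite limits at all endpoints. Also, at a finite endpoint where $X_1=0$, the integral of $|X|^2/X_1$ diverges, so $G\to0$ there.

Define

$$\xi=\Theta X-GX_2e_2,\qquad\text{so that}\qquad\xi'=\Theta X'+G\,(-X_2^2,\ X_1X_2-X_2').\tag{21}$$

At every finite endpoint, either $G\to0$ or $X_2=0$. So $\xi$ is continuous and locally Lipschitz. In the second case, $\xi$ is parallel to $e_1$ while the jump of $\xi'$ is parallel to $e_2$. Therefore $\xi\cdot\xi'$ is continuous too.

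On $J_i$, write $\xi=(\Theta-G)X+ge_1$ with $g=X_1G$. Equations (19) and (20) give $(\Theta-G)'=g$ and $g'=-N^2G$, whence

$$-\xi''+M\xi=N^2(GX+G'e_1).$$

By (20), this vector is orthogonal to $X$. Its product with $\xi$ is therefore $-N^2G^2X_2^2$. Outside the intervals, $-\xi''+M\xi=0$. For any compactly supported cutoff $\zeta$, integration by parts now gives

$$Q(\zeta\xi)=\int\zeta'^2|\xi|^2dx-N^2\int\zeta^2G^2X_2^2\,dx.\tag{22}$$

Take $\zeta=\zeta_0(x/L)$ with $\zeta_0=1$ near zero. Since $|\xi|^2\le C(1+X_2^2)$, the first integral is $O(1/L)$. For large $L$, the second is positive definite on our finite-dimensional space, uniformly in $L$. Consequently:

*$Q$ is negative definite on a $(j+1)$-dimensional space of compactly supported Lipschitz functions.*

### 5.2. The canonical sector, $n=1$

Here $w>N$ by (10), and we can solve the constraint. Put

$$\theta=\frac{2b}w,\qquad v=\frac{N\theta}2,\qquad y=s-\chi'\theta,\qquad\nu=\frac{2\chi'y-Nv}w.$$

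By (8), $C_1=0$ is equivalent to $a=\theta'+\alpha'\theta+\nu$. With this $a$, Eqs. (9) give

$$\begin{aligned}
E_1&=\tfrac w2(\theta''-k\theta)-2p'\nu+2\chi''y,\\
E_3&=y''-ky+\chi'(\theta''-k\theta)-my-2\chi''\nu.
\end{aligned}$$

If both vanish, then $E_2=0$ by (18). So the whole system reduces to an equation for $\xi=(v,y)$:

$$-\xi''+M\xi=-\kappa^2W^2\xi,\tag{23}$$

$$M=\begin{pmatrix}2X_1'&2X_2'\\2X_2'&m+4(\chi'^2/w)'\end{pmatrix},\qquad X=\frac Nw\,(\beta',-\chi').$$

Let us verify (19). The first relation is explicit. The third follows from (8), since $X_1'=-N^2p'/w^2$ and $w^2-\beta'^2=3p^2+2Np$. For the second, note that $(a,b,s)=(\alpha',\beta',\chi')$ satisfies $C_1=E_1=E_3=0$ with $k=0$, and that for this solution $\xi=X$. Also, $N/2<X_1<N$.

By (12)–(14), the matrix $M-\operatorname{diag}(0,m_\infty W^2)$ is $O(W^2)$ everywhere and $o(W^2)$ at infinity. Thus $Q$ is a nonnegative form plus a compact one on $\mathcal H^2$. It defines a self-adjoint operator in $L^2(W^2dx)$ whose negative spectrum is discrete. By Section 5.1 and the min-max principle, (23) has at least $j+1$ independent solutions in $\mathcal H^2$ with $\kappa>0$.

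As in Section 4.2, these solutions are smooth and even at the axis and decay exponentially at infinity. Hence the corresponding $(a,b,s)$ lie in $\mathcal H^3$. This proves (c) for $n=1$.

The growth rate can also be estimated. By (19), the function

$$\eta=e^{-Nx}(Ne_1-X)=\frac{Ne^{-Nx}}w\,(p,\chi')$$

satisfies $-\eta''+M\eta=-N^2\eta$. Both $\eta$ and $W\eta$ are square integrable. Using $\zeta\eta$ as a trial function, with $L\to\infty$ and $W=e^\gamma r<r$, we find

$$\kappa_{\max}\ge\frac{1-\mu_s}{r_c},\qquad r_c^2\equiv\frac{\int r^2|\eta|^2dx}{\int|\eta|^2dx}.\tag{24}$$

*The e-folding time of a canonical string is at most its core radius $r_c$ divided by $1-\mu_s$.*

### 5.3. The phantom sector, $n=-1$

Now $w$ need not be positive, and the reduced problem would have an indefinite kinetic matrix. We therefore keep all three unknowns. Equations (16) are the Euler-Lagrange equations of

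$$I_\kappa(u)=\int\big[2a'b'-3b'^2+s'^2+k(2ab+b^2+s^2)+2p'a^2+4\chi''as+ms^2\big]dx.\tag{25}$$

Write $I_\kappa(u)=\langle T_\kappa u,u\rangle$ in a fixed inner product of $\mathcal H^3$. The operator $T_\kappa$ is bounded, self-adjoint and norm-continuous in $\kappa$. By Section 4.2, it suffices to prove

$$\sum_{\kappa>0}\dim\ker T_\kappa\ge j+1.\tag{26}$$

The form $I_\kappa$ has infinitely many directions of each sign. We count the negative ones relative to the map

$$\pi:\mathcal H^3\to\mathcal H,\qquad\pi u=c\equiv a-3b.$$

**Step 1: An index.** Up to a compact form, $I_\kappa$ equals

$$I^0_\kappa=\int\big[2a'b'-3b'^2+k(2ab+b^2)+s'^2+(k+m_\infty W^2)s^2\big]dx.$$

On $\ker\pi$ the terms with $a$ and $b$ sum to $3b'^2+7kb^2$, so $I^0_\kappa$ is uniformly positive there. On the complementary subspace $\{a=-b,\ s=0\}$ the integrand is $-5b'^2-kb^2$, so $I^0_\kappa$ is uniformly negative there. Hence the operator of $I^0_\kappa$ is invertible, and $T_\kappa$ is Fredholm.

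Let $\mathcal N$ be a closed subspace on which $I_\kappa$ is uniformly negative. Then $\pi|_{\mathcal N}$ has closed range and finite-dimensional kernel. Otherwise there would be unit vectors $u_i\in\mathcal N$ tending weakly to zero, with $\pi u_i\to0$. Their distance from $\ker\pi$ would tend to zero, giving $\liminf I_\kappa(u_i)\ge0$, which is impossible.

We can therefore define

$$\operatorname{ind}\mathcal N=\dim\ker(\pi|_{\mathcal N})-\operatorname{codim}\pi(\mathcal N)\in\mathbb Z\cup\{-\infty\}.$$

The index of a semi-Fredholm operator is unchanged by perturbations of sufficiently small norm ([15], Ch. IV, §5). Let $\mathcal N_\kappa$ be the negative spectral subspace of $T_\kappa$, and put $\iota(\kappa)=\operatorname{ind}\mathcal N_\kappa$. This function has three properties.

(i) *$\iota(\kappa)\ge\operatorname{ind}\mathcal N$ for every closed, uniformly negative $\mathcal N$.* Split $u\in\mathcal N$ as $u_-+u_+$, with $u_-\in\mathcal N_\kappa$ and $u_+\perp\mathcal N_\kappa$. For $0\le\epsilon\le1$ we have $I_\kappa(u_-+\epsilon u_+)\le I_\kappa(u)$. So the maps $u\mapsto u_-+\epsilon u_+$ are bounded below and have uniformly negative ranges. They deform $\mathcal N$ into a subspace of $\mathcal N_\kappa$ without changing the index. Enlarging a subspace cannot lower its index.

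(ii) *$\iota(\kappa_0)\le\iota(\kappa)\le\iota(\kappa_0)+\dim\ker T_{\kappa_0}$ for $\kappa$ near $\kappa_0$.* Choose $\delta>0$ so that $T_{\kappa_0}$ has no nonzero spectrum in $[-\delta,\delta]$. The spectral subspace of $T_\kappa$ below $-\delta$ varies continuously, so it keeps the index $\iota(\kappa_0)$. Its codimension in $\mathcal N_\kappa$ is at most $\dim\ker T_{\kappa_0}$.

(iii) *$\iota(\kappa)\le0$ for large $\kappa$.* Since $p',\chi'',m=O(W^2)$, the form $I_\kappa$ is positive on $\ker\pi$ for large $\kappa$. Then $\pi$ is injective on $\mathcal N_\kappa$.

**Step 2: The static part.** In terms of $c$, Eq. (25) reads

$$I_\kappa=\tfrac13Q(a,\sqrt3s)-\tfrac13\int c'^2dx+\int k(2ab+b^2+s^2)\,dx,\tag{27}$$

where now

$$M=\begin{pmatrix}2\alpha''&2\sqrt3\chi''\\2\sqrt3\chi''&m\end{pmatrix},\qquad X=(\alpha',\sqrt3\chi').$$

By (8), $\alpha''=\alpha'^2+3\chi'^2-N^2$. This equation, its derivative and (9) give all of (19).

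The vector $X$ never vanishes. If $\alpha'=\chi'=0$ at some point, uniqueness for the second-order equations (8) would make $\alpha$ symmetric about that point. This contradicts $\alpha(\pm\infty)=\pm\infty$.

Section 5.1 thus provides a $(j+1)$-dimensional space $\mathcal D\subset\ker\pi$ of compactly supported functions $d=(a_d,a_d/3,s_d)$ with

$$I_\kappa(d)\le(-c_0+C\kappa^2)|d|^2,\qquad c_0>0,\tag{28}$$

where $|d|$ is a fixed norm on $\mathcal D$.

**Step 3: Small $\kappa$.** We complete $\mathcal D$ to a negative subspace on which $\pi$ is surjective. Put $\tau=x+N^{-1}\ln\kappa$, so that $k=e^{2N\tau+4\gamma}$ with $\gamma$ bounded. For $\tau\ge0$, $k$ has a positive lower bound independent of $\kappa$. The Sobolev, Cauchy-Schwarz and Hardy inequalities then give

$$b(\tau)^2\le C\big(1+\max(0,-\tau)\big)\|b\|_\kappa^2,\qquad\int_{\tau<-1}\frac{b^2}{\tau^2}\,d\tau\le C\|b\|_\kappa^2,\tag{29}$$

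with $C$ independent of $\kappa$.

For $L>2$, define

$$\lambda(\tau)=\begin{cases}0,&\tau\le-L^2,\\2-\ln|\tau|/\ln L,&-L^2\le\tau\le-L,\\1,&\tau\ge-L.\end{cases}$$

For $b\in\mathcal H$, let $u_b=(-\lambda b,\,b,\,0)$. Then

$$\begin{aligned}
I_\kappa(u_b)&=\int\big[-(3+2\lambda)b'^2-2\lambda'bb'+k(1-2\lambda)b^2+2p'\lambda^2b^2\big]dx\\
&\le-\|b\|_\kappa^2+2\int|\lambda'bb'|\,dx+2\int_{\tau<-L}kb^2dx+2\int_{\tau>-L^2}|p'|b^2dx.
\end{aligned}$$

By (29), the last three terms are at most $C\|b\|^2_\kappa$ times, respectively,

$$\frac1{\ln L},\qquad Le^{-2NL},\qquad L^2\int_{x>-L^2-N^{-1}\ln\kappa}|p'|\,dx.$$

Fix $L$ so large that the first two are small. The third then tends to zero as $\kappa\to0$, by (11). So $I_\kappa(u_b)\le-\frac12\|b\|_\kappa^2$ for small $\kappa$.

For small $\kappa$ we also have $\lambda=0$ on the support of $\mathcal D$. The derivative cross terms in $I_\kappa(d+u_b)$ are then $2a_d'b'-6(a_d'/3)b'=0$. The only cross term left is

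$$\tfrac83\int ka_db\,dx=O(\kappa)\,|d|\,\|b\|_\kappa.$$

Together with (28), this gives

$$I_\kappa(d+u_b)\le-c_1\big(|d|^2+\|b\|_\kappa^2\big),\qquad c_1>0.$$

Thus $\mathcal N=\{d+u_b:\ d\in\mathcal D,\ b\in\mathcal H\}$ is closed and uniformly negative. On it, $\pi(d+u_b)=-(3+\lambda)b$. This map is onto $\mathcal H$ and has kernel $\mathcal D$. By (i), $\iota(\kappa)\ge j+1$ for small $\kappa$.

**Step 4: Counting.** If $\ker T_\kappa\ne0$ for infinitely many $\kappa$, then (26) holds. Otherwise, by (ii), $\iota$ is constant between these values and changes across each by at most $\dim\ker T_\kappa$. By Step 3 and (iii), its total decrease is at least $j+1$. This gives (26) and completes the proof of the theorem.

*In either sector, a soliton whose scalar has $j$ extrema off the axis has at least $j+1$ growing modes.*

### 5.4. Perturbations varying along the string

The background is boost-invariant, so a boost of rapidity $\varsigma$ maps a mode to another solution. That solution is proportional to $\exp[\kappa(t\cosh\varsigma+z\sinh\varsigma)]$ and is entire in $\varsigma$. It therefore remains a solution for imaginary $\varsigma$, with the same invariant profile $Y$. This gives modes proportional to

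$$\exp\Big(t\sqrt{\kappa^2-k_z^2}+ik_zz\Big),\qquad|k_z|<\kappa.$$

All sufficiently long wavelengths are thus unstable, as for black strings [16]. Wave packets in $k_z$ give growing perturbations that are localized along the string as well.

## 6. Examples

The explicit solitons of [4, 5] form a family with a parameter $H>-1$, $H\ne0$, and $n=\operatorname{sign}H$. In our normalization,

$$\sinh A=\sqrt{1+H}\,\sinh Nx,\qquad3\gamma=A-Nx-\tfrac12\ln(1+H),\qquad 3n\chi'^2=HN^2\,\frac{1+\tanh A}{\cosh^2A}.$$

The potential is $U\propto e^{-2A}\sinh A/\cosh^3A$. Both $\chi$ and $U$ are analytic in $e^{2A}$ at the axis and in $e^{-A}$ at infinity, and $\chi$ has a nonzero derivative in these variables. Hence $U(\chi)$ is smooth on the closed range of $\chi$.

We find $\gamma_{\rm ax}=-\frac13\ln(1+H)$, so a regular axis requires

$$1-\mu_s=N=(1+H)^{-2/3}.\tag{30}$$

The deficit is therefore not independent of $H$, although the plots in [4] vary the two separately. Their values $H=1/2$ and $H=-1/2$ correspond to $\mu_s=1-(2/3)^{2/3}>0$ and $\mu_s=1-2^{2/3}<0$. In the Einstein frame, (30) realizes every nonzero $\mu_s<1$, so part (b) is sharp.

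The field $\chi$ is monotonic, and the theorem applies with $j=0$. Every member of the family is unstable, however strong its gravitational field.

## 7. Concluding remarks

For regular vacuum strings in HMPG with an arbitrary smooth potential, we have obtained the following results.

1. Regularity of the conformal factor, assumed in [4], holds automatically for Jordan-frame solitons. No soliton connects the two sectors.
2. The sector fixes the sign of the deficit angle. In particular, no soliton has zero deficit.
3. Every soliton is linearly unstable, with at least one growing mode for each interval of monotonicity of $\chi$. In the canonical sector the growth rate obeys (24).

The same conclusions hold in every nondegenerate STT of the class (1). None of these theories has a linearly stable, static, regular cosmic string without matter.

We have proved a lower bound on the number of growing modes, not an exact count, and we have not followed the nonlinear evolution. The argument does not cover configurations in which $\phi$ diverges, or theories in which $D$ passes through zero. It also leaves out strings supported by gauge fields [3], whose stability is a separate question.
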